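\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\divg}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for 3D Boussinesq temperature fronts]
{A short proof of the regularity of temperature fronts for the 3D viscous Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Lazar, Li and Xue on the 3D Boussinesq system
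without heat diffusion. It covers well-posedness for $H^{1/2}$ velocities, global existence
for small critical data, and the persistence of the $W^{2,\infty}$ and $C^{k,\gamma}$ regularity
of temperature fronts for all $k\geq1$ and $0<\gamma<1$. The main observation is that the
Stokes semigroup keeps its usual smoothing rates when H\"older norms are measured along
small discs carried by the fluid. This follows from a change of variables, and it replaces
the calculus of striated Besov spaces.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with a viscous incompressible fluid which fills $\R^3$ and is driven by
buoyancy. When heat conduction is neglected and the viscosity is normalized to one, the
velocity $v$, the temperature $\theta$ and the pressure $P$ obey the Boussinesq system
\begin{equation}\label{eq:B}
\begin{cases}
 \partial_t v+v\cdot\nabla v-\Delta v+\nabla P=\theta e_3,\qquad \divg v=0,\\
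 \partial_t\theta+v\cdot\nabla\theta=0,\\
 (v,\theta)|_{t=0}=(v_0,\theta_0).
\end{cases}
\end{equation}
Smooth solutions of the two-dimensional analogue are global, by results of Chae \cite{Cha}
and of Hou and Li \cite{HL}. In three dimensions \eqref{eq:B} contains the Navier--Stokes
equations, and a theory of Fujita--Kato type was developed by Danchin and Paicu
\cite{DP1,DP2}.

A \emph{temperature front} is a solution whose initial temperature has the form
\begin{equation}\label{eq:front}
 \theta_0=\theta_1^*\one_{D_0}+\theta_2^*\one_{D_0^c},
\end{equation}
with $D_0$ a bounded domain. The jump is expected to travel with the boundary of
$D(t)=\psi_t(D_0)$, where
\begin{equation}\label{eq:flow}
 \partial_t\psi_t(x)=v(t,\psi_t(x)),\qquad \psi_0(x)=x,
\end{equation}
and one asks whether $\partial D(t)$ stays as smooth as $\partial D_0$. The model for this
question is the vortex patch problem, solved by Chemin \cite{Che}. Other proofs were given by
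Bertozzi and Constantin \cite{BC} and by Serfati \cite{Ser}, and the 3D case was studied by
Gamblin and Saint-Raymond \cite{GSR}.

For the Boussinesq system, Danchin and Zhang \cite{DZ} propagated $C^{1,\gamma}$ regularity.
Gancedo and Garc\'ia-Ju\'arez \cite{GG1,GG2} reached $W^{2,\infty}$ and $C^{2,\gamma}$ through
cancellations in space-time singular integrals. All the classes $C^{k,\gamma}$ were obtained by
Chae, Miao and Xue \cite{CMX} in 2D and by Lazar, Li and Xue \cite{LLX} in 3D. These two proofs
combine a good unknown, transported tangential vector fields, and product and commutator
estimates in higher-order striated Besov spaces. The same framework underlies the later papers
\cite{LXY,MY}, which obtain bounds uniform in the Prandtl number.

Our purpose is to give a much shorter proof of the main result of \cite{LLX}, which is the
following theorem.

\begin{theorem}\label{thm}
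Let $v_0\in H^{1/2}(\R^3)$ with $\divg v_0=0$, and let $\theta_0\in L^1\cap L^s(\R^3)$ with $s>3$.
For some $T>0$, the system \eqref{eq:B} has exactly one solution $(v,\theta,\nabla P)$ on $[0,T]$
such that
\begin{equation}\label{eq:class}
 v\in C([0,T],H^{1/2})\cap L^2([0,T],H^{3/2}\cap L^\infty),\qquad
 \theta\in L^\infty([0,T],L^1\cap L^s).
\end{equation}
This solution also satisfies $v\in\widetilde L^1([0,T],\dot B^{1+3/q}_{q,\infty})$ for every
$q\in(3,6)$. There is an absolute constant $c_*>0$ such that its maximal lifespan $T^*$ is
infinite whenever
\begin{equation}\label{eq:small}
 \|v_0\|_{L^{3,\infty}}+\|\theta_0\|_{L^1}\leq c_*.
\end{equation}

Suppose now that $\theta_0$ is given by \eqref{eq:front}, with $D_0$ a bounded simply connected
domain. Let $0<\gamma<1$ and $T<T^*$.
\begin{enumerate}[(1)]
\item Assume that $\partial D_0\in C^{1,\gamma}$, $\theta_1^*\in L^\infty(\overline{D_0})$,
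$\theta_2^*\in L^1\cap L^\infty(\overline{D_0^c})$ and $v_0\in H^1\cap W^{1,3}$. Then
\begin{equation}\label{eq:theta}
 \theta(t)=(\theta_1^*\circ\psi_t^{-1})\one_{D(t)}+(\theta_2^*\circ\psi_t^{-1})\one_{D(t)^c},
\end{equation}
and $\partial D(t)\in L^\infty([0,T],C^{1,\gamma})$.

\item Assume further that $\partial D_0\in W^{2,\infty}$, $\theta_1^*\in C^{\mu_1}(\overline{D_0})$,
$\theta_2^*\in C^{\mu_2}(\overline{D_0^c})$ and $v_0\in W^{1,p}$, where $0<\mu_1,\mu_2<1$ and
$3<p<\infty$. Then
\[
 v\in L^\infty([0,T],W^{1,p})\cap L^r([0,T],W^{2,\infty})\quad\text{for }1\leq r<\tfrac{2p}{p+3},
\]
and $\partial D(t)\in L^\infty([0,T],W^{2,\infty})$.

\item Assume further that $\partial D_0\in C^{k,\gamma}$,
$\theta_1^*\in C^{k-2,\gamma}(\overline{D_0})$, $\theta_2^*\in C^{k-2,\gamma}(\overline{D_0^c})$ and
$v_0\in W^{k,p}$, where $k\geq2$ and $3<p<\infty$. Then
$\partial D(t)\in L^\infty([0,T],C^{k,\gamma})$.
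\end{enumerate}
\end{theorem}

As usual, $\partial D_0\in X$ means that near each boundary point, after a rigid motion, $D_0$ is
the region below the graph of a function of class $X$. The statement
$\partial D(t)\in L^\infty([0,T],X)$ means that the maps $\psi_t^{\pm1}$ are uniformly Lipschitz
and that $\partial D_0$ is covered by finitely many charts $\varphi$ for which $\psi_t\circ\varphi$
is bounded in $X$, uniformly in $t\in[0,T]$.

The main simplification concerns part (3). Near a point of $\partial D_0$ we draw small discs
parallel to the front, we let the flow carry them, and we measure H\"older regularity only along
these discs. In such a norm the temperature has no jump, and its size does not depend on time.
Consider now a convolution with the Oseen kernel. If the observation point and the integration
point slide simultaneously along their discs, then the argument of the kernel keeps the same
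parabolic size. Derivatives along the discs therefore cost nothing (Lemma \ref{lem:key}).
Duhamel's formula then shows that $\nabla v$ is half a derivative smoother along the discs than
was assumed, and we repeat this until the regularity of the data is exhausted. The argument is
the same for all $k\geq2$.

Part (1) follows from the weighted bounds that we use to construct the solution. For part (2) we
compare the temperature with a flat stationary front, on which the Stokes semigroup acts as a
one-dimensional heat semigroup. Uniqueness and the global bound, which in \cite{LLX} rest on
theorems of \cite{DP1,DP2}, are proved directly. We use no result on the Boussinesq system beyond
the local solvability for smooth data, and no paraproduct or good unknown. Dyadic blocks occur
once, to check the Besov bound in the statement.

Several ingredients are borrowed. The weighted norms of Section \ref{sec:exist} are those of Kato
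\cite{Kat}. The $L^{3,\infty}$ estimate is due to Meyer \cite{Mey} and Yamazaki \cite{Yam} for the
Navier--Stokes equations, and to Danchin and Paicu \cite{DP1} for \eqref{eq:B}. Comparing two
transported densities in $\dot H^{-1}$, with time weights, is a known method for fluids of variable
density; see \cite{Hof,DW,HSWZ}. The comparison with a half-space is a parabolic form of the
geometric lemma of \cite{BC}, and kernel arguments of this kind were applied to temperature fronts
in \cite{GG1,GG2}. Reading regularity from the dependence on an artificial parameter is Angenent's
trick \cite{Ang}, and the localized translations of Section \ref{sec:Ck} are those of Escher,
Pr\"uss and Simonett \cite{EPS}, who combine them with maximal regularity and the implicit function
theorem. Writing kernels in Lagrangian variables is classical for the Euler equations
\cite[Chapter 4]{MB}. What we add is the smoothing estimate along the moving discs and the
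bootstrap built on it.

Section \ref{sec:prel} fixes the notation and lists the tools. Section \ref{sec:exist} treats
existence, uniqueness and global existence. Parts (1) and (2) are proved in Section \ref{sec:low},
and part (3) in Section \ref{sec:Ck}. Two elementary lemmas are checked in the appendix.

\section{Preliminaries and auxiliary lemmas}\label{sec:prel}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$. The gradient of a vector-valued map is its
Jacobian matrix. Whenever two times $t'<t$ appear, $\tau$ stands for $t-t'$.

\subsection{The Oseen kernel}
Let $\PP$ be the Leray projector. The operator $e^{\tau\Delta}\PP$ is the convolution with a smooth
matrix $K_\tau(x)=\tau^{-3/2}K_1(x/\sqrt\tau)$, which satisfies (see \cite[Chapter 11]{LR})
\begin{equation}\label{eq:K}
 |\nabla^jK_\tau(x)|\leq C_j(|x|+\sqrt\tau)^{-3-j},\qquad j\geq0.
\end{equation}
By Young's inequality,
\begin{equation}\label{eq:Young}
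 \|\nabla^jK_\tau*g\|_{q_2}\lesssim\tau^{-\frac j2-\frac32(\frac1{q_1}-\frac1{q_2})}\|g\|_{q_1},
 \qquad 1\leq q_1\leq q_2\leq\infty,
\end{equation}
provided that $j\geq1$ or $q_1<q_2$. The heat kernel obeys the same bounds without this proviso.
The inclusion $L^{3/2,\infty}\subset L^1+L^2$ and \eqref{eq:Young} give, for $\tau=1$ and then for
all $\tau$ by scaling,
\begin{equation}\label{eq:weakYoung}
 \tau^{3/4}\|\nabla K_\tau*g\|_2+\tau^{3/2}\|\nabla K_\tau*g\|_\infty\lesssim\|g\|_{L^{3/2,\infty}}.
\end{equation}

By a \emph{solution} we mean a distributional solution in the class \eqref{eq:class}. Its
temperature is weakly continuous in $L^2$, so solutions can be restarted at any time and
concatenated. With $f=\theta e_3-v\cdot\nabla v$, we have $\nabla P=(\Id-\PP)f$ and
\begin{equation}\label{eq:Duh}
 v(t)=e^{t\Delta}v_0+\int_0^tK_\tau*f(t')\dd t'=v^L(t)+v^\theta(t)+v^N(t),
\end{equation}
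where $v^L(t)=e^{t\Delta}v_0$ and, with the obvious contraction of indices,
\[
 v^\theta(t)=\int_0^tK_\tau*(\theta(t')e_3)\dd t',\qquad
 v^N(t)=-\int_0^tK_\tau*(v\cdot\nabla v)(t')\dd t'=-\int_0^t\nabla K_\tau*(v\otimes v)(t')\dd t'.
\]

\subsection{H\"older spaces}
Let $\OO$ be $\R^3$ or a planar disc. For an integer $m\geq0$, $C^m(\OO)$ is the space of functions
with bounded continuous derivatives up to order $m$, and $C^{m+\gamma}=C^{m,\gamma}$. We use three
standard facts, valid for all real $\sigma\geq0$.
\begin{enumerate}[(i)]
\item $C^\sigma(\OO)$ is a Banach algebra.
\item If $\sigma=(1-\vartheta)\sigma_0+\vartheta\sigma_1$ with $0\leq\vartheta\leq1$, then
$\|g\|_{C^\sigma}\lesssim\|g\|_{C^{\sigma_0}}^{1-\vartheta}\|g\|_{C^{\sigma_1}}^{\vartheta}$.
\item Suppose that $\|z\|_{C^\sigma}\leq M$, and that $F$ and its derivatives of order at most
$\sigma+1$ are bounded by $M$ on the $c$-neighbourhood of $z(\OO)$. Then
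$\|F\circ z\|_{C^\sigma}\leq C(\sigma,M,c)$, by the chain rule.
\end{enumerate}

\subsection{Three elementary lemmas}

\begin{lemma}\label{lem:ode}
Let $A$ and $G$ be matrix-valued functions on $[0,T]\times\OO$ with $\partial_tA=GA$. If
$\|G(t)\|_{C^\sigma}\leq m(t)$ with $m\in L^1(0,T)$, then
$\|A(t)\|_{C^\sigma}\leq\|A(0)\|_{C^\sigma}\exp(C\|m\|_{L^1})$. The same holds with $W^{1,\infty}$
in place of $C^\sigma$.
\end{lemma}

\begin{proof}
By the algebra property, the $n$-th term of the Picard series for $A$ has norm at most
$\|A(0)\|\,(C\|m\|_{L^1})^n/n!$.
\end{proof}

The next two lemmas are well known. Their short proofs are recalled in the appendix.

\begin{lemma}\label{lem:heat}
One has $\|e^{t\Delta}g\|_{L^2(\R_+,L^\infty)}\lesssim\|g\|_{\dot H^{1/2}(\R^3)}$.
\end{lemma}

\begin{lemma}\label{lem:split}
Let $h=\int_0^th_\tau\dd\tau$, where $t\leq T$.
\begin{enumerate}[(1)]
\item If $\|h_\tau\|_2\leq M\tau^{-3/4}$ and $\|h_\tau\|_\infty\leq M\tau^{-3/2}$, then
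$\|h\|_{L^{3,\infty}}\leq CM$, with an absolute constant $C$.
\item Let $m\geq0$ be an integer and $0<\gamma<1$. If
$\|h_\tau\|_{C^m(\OO)}\leq M\tau^{-1+\gamma/2}$ and
$\|h_\tau\|_{C^{m+1}(\OO)}\leq M\tau^{-3/2+\gamma/2}$, then
$\|h\|_{C^{m+\gamma}(\OO)}\leq C(m,\gamma,T)M$.
\end{enumerate}
\end{lemma}

\section{Existence and uniqueness for $v_0\in H^{1/2}$}\label{sec:exist}

We construct a local solution, prove that it is unique, and then continue it under
\eqref{eq:small}.

\medskip
$\bullet$ Step 1: local existence.
\smallskip

Set
\begin{gather*}
 \NN_T(v)=\sup_{0<t\leq T}\Big(t^{3/8}\|v(t)\|_{12}+t^{1/2}\|v(t)\|_\infty+t\|\nabla v(t)\|_\infty\Big)
 +\|v\|_{L^2_T(L^\infty)},\\
 \delta(T)=\NN_T(v^L)+T\|\theta_0\|_{L^1\cap L^s}.
\end{gather*}
The heat kernel bounds, the embedding $H^{1/2}\subset L^3$ and Lemma \ref{lem:heat} give
\begin{equation}\label{eq:lin}
 \NN_T(v^L)\lesssim\|v_0\|_{H^{1/2}},\qquad \NN_T(v^L)\lesssim T^{3/8}\|v_0\|_{12}.
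\end{equation}
By density, $\NN_T(v^L)\to0$ as $T\to0$, uniformly for $v_0$ in a compact subset of $H^{1/2}$.

\begin{proposition}\label{prop:local}
There is $\delta_0=\delta_0(s)>0$ with the following property. If $T\leq1$ and
$\delta(T)\leq\delta_0$, then \eqref{eq:B} has a solution on $[0,T]$ such that
\begin{equation}\label{eq:Kato}
 \NN_t(v)\lesssim\delta(t),\qquad\|\theta(t)\|_q\leq\|\theta_0\|_q
 \qquad(0<t\leq T,\ 1\leq q\leq\infty).
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that the data belong to every $H^m$. The classical energy method
(as in \cite[Chapter 3]{MB}) gives a local smooth solution, along which the Lebesgue norms of
$\theta$ are constant. It can be continued as long as $\int\|\nabla v\|_\infty\dd t$ is finite.
Indeed, this integral controls $\|\nabla\theta\|_\infty$, and
$\frac{\mathrm d}{\mathrm dt}\|(v,\theta)\|_{H^m}\lesssim
(1+\|\nabla v\|_\infty+\|\nabla\theta\|_\infty)\|(v,\theta)\|_{H^m}$.

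Let $T'\leq T$ be smaller than the lifespan, let $N=\NN_{T'}(v)$, and let $t\leq T'$.
By \eqref{eq:Young},
\begin{equation}\label{eq:vtheta}
 \|v^\theta(t)\|_{12}\lesssim t^{5/8}\|\theta_0\|_3,\qquad
 \|v^\theta(t)\|_\infty\lesssim t^{1/2}\|\theta_0\|_3,\qquad
 \|\nabla v^\theta(t)\|_\infty\lesssim t^{\frac12-\frac3{2s}}\|\theta_0\|_s.
\end{equation}
We also have $\|v\otimes v(t)\|_{12}\leq Nt^{-3/8}\|v(t)\|_\infty\leq N^2t^{-7/8}$ and
$\|v\cdot\nabla v(t)\|_\infty\leq N^2t^{-3/2}$. Hence
\begin{align*}
 \|v^N(t)\|_{12}&\lesssim N^2\int_0^t\tau^{-1/2}(t')^{-7/8}\dd t'\lesssim N^2t^{-3/8},\\
 \|\nabla v^N(t)\|_\infty&\lesssim N^2\int_0^{t/2}\tau^{-9/8}(t')^{-7/8}\dd t'
   +N^2\int_{t/2}^t\tau^{-1/2}(t')^{-3/2}\dd t'\lesssim N^2t^{-1},\\
 \|v^N(t)\|_\infty&\lesssim N\int_0^t\tau^{-5/8}(t')^{-3/8}\|v(t')\|_\infty\dd t'
   =N\int_0^1(1-r)^{-5/8}r^{-3/8}\|v(rt)\|_\infty\dd r.
\end{align*}
The function $t\mapsto\|v(rt)\|_\infty$ is bounded by $r^{-1/2}Nt^{-1/2}$, and its norm in
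$L^2(0,T')$ is at most $r^{-1/2}N$. So the last line bounds the two remaining parts of
$\NN_{T'}(v^N)$ by $CN^2$. Altogether,
\[
 \NN_{T'}(v)\leq C_0\delta(T')+C_0\NN_{T'}(v)^2.
\]
The left side is continuous in $T'$ and tends to $0$ with $T'$. If $4C_0^2\delta_0<1$, it follows
that $\NN_{T'}(v)\leq2C_0\delta(T')$. In particular the lifespan exceeds $T$. Next, the $H^{1/2}$
energy estimate and the inequality $\|v\otimes v\|_{H^{1/2}}\lesssim\|v\|_\infty\|v\|_{H^{1/2}}$ give
\[
 \frac{\mathrm d}{\mathrm dt}\|v\|_{H^{1/2}}^2+\|\nabla v\|_{H^{1/2}}^2
 \lesssim(1+\|v\|_\infty^2)\|v\|_{H^{1/2}}^2+\|\theta_0\|_2^2.
\]
Since $\|v\|_{L^2_T(L^\infty)}\lesssim\delta_0$, this bounds $v$ in
$L^\infty_T(H^{1/2})\cap L^2_T(H^{3/2})$, and then $\partial_tv$ in $L^2_T(H^{-1/2})$.

For general data, we mollify with a nonnegative kernel of mass one. This increases neither
$\delta$ nor the norms of the data. By the Aubin--Lions lemma, a subsequence of the velocities
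converges strongly in $L^2_{\rm loc}([0,T]\times\R^3)$, while the temperatures converge weakly
in $L^2$. The limit solves \eqref{eq:B} and inherits all the bounds. It is continuous in $H^{1/2}$
because $v\in L^2_T(H^{3/2})$ and $\partial_tv\in L^2_T(H^{-1/2})$.
\end{proof}

The Besov bound holds for every solution. Indeed, $f\in L^1_T(L^3)$, because $v\in L^2_T(L^\infty)$
and $\nabla v\in L^2_T(L^3)$. The homogeneous dyadic blocks satisfy
$\|\dot\Delta_je^{\tau\Delta}\PP g\|_3\lesssim e^{-c4^j\tau}\|g\|_3$ (see \cite[Lemma 2.4]{BCD}).
Thus Bernstein's inequality and \eqref{eq:Duh} give, for $q\geq3$,
\[
 \|v\|_{\widetilde L^1_T(\dot B^{1+3/q}_{q,\infty})}
 =\sup_{j\in\mathbb Z}2^{j(1+\frac3q)}\|\dot\Delta_jv\|_{L^1_T(L^q)}
 \lesssim\sup_{j\in\mathbb Z}4^j\|\dot\Delta_jv\|_{L^1_T(L^3)}
 \lesssim\|v_0\|_3+\|f\|_{L^1_T(L^3)}.
\]

\medskip
$\bullet$ Step 2: uniqueness.
\smallskip

Let $(v,\theta)$ be the solution just constructed, and let $(\tilde v,\tilde\theta)$ be any
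solution with the same data. By \eqref{eq:Kato}, we may work on a short interval on which
$\|\nabla v(t)\|_\infty\leq1/(4t)$. Put
\[
 w=v-\tilde v,\qquad\zeta=\theta-\tilde\theta,\qquad u=\nabla(-\Delta)^{-1}\zeta,\qquad y=\|u\|_2^2.
\]
Then $u\in L^\infty_t(H^1)$, $u(0)=0$, and $\partial_tu=(\Id-\PP)(\zeta v+\tilde\theta w)$ belongs
to $L^2_t(L^2)$. By the Cauchy--Schwarz inequality, $y(t)/t\to0$ as $t\to0$. Since $u$ is a
gradient, $\zeta=-\divg u$ and $\divg v=0$, an integration by parts gives
$\int\zeta\,v\cdot u\dd x=\int(u\cdot\nabla v)\cdot u\dd x$. Therefore
\[
 y'\leq2\|\nabla v\|_\infty\,y+2\|\tilde\theta\|_3\|w\|_6\sqrt y
 \leq\frac y{2t}+C\|\nabla w\|_2\sqrt y\leq\frac yt+Ct\|\nabla w\|_2^2.
\]
This says that $(y/t)'\leq C\|\nabla w\|_2^2$, and so
\[
 y(t)\leq CtE(t),\qquad\text{where }E(t)=\|w(t)\|_2^2+\int_0^t\|\nabla w\|_2^2\dd t'.
\]
On the other hand, the energy identity for $w$ yields
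\[
 \frac12\frac{\mathrm d}{\mathrm dt}\|w\|_2^2+\|\nabla w\|_2^2
 =\int(w\cdot\nabla w)\cdot v\dd x+\int u\cdot\nabla w_3\dd x
 \leq\big(\|v\|_\infty\|w\|_2+\sqrt y\big)\|\nabla w\|_2.
\]
Hence $E'\leq C(\|v\|_\infty^2+t)E$. Since $E(0)=0$, we get $w=0$ and $\zeta=0$ on the short
interval. Given two arbitrary solutions, we apply this to each of them at the last time up to
which they agree. Uniqueness on the whole interval follows.

We thus have a maximal solution on $[0,T^*)$. For $T<T^*$ the set $v([0,T])$ is compact in
$H^{1/2}$, so Proposition \ref{prop:local} applies from every initial time in $[0,T]$ with a common
lifespan. By uniqueness, $\|\theta(t)\|_q\leq\|\theta_0\|_q$ for all $t<T^*$, and
\begin{equation}\label{eq:interior}
 v\text{ and }\nabla v\text{ are bounded on }[\varepsilon,T]\times\R^3
 \quad\text{for }0<\varepsilon<T<T^*.
\end{equation}

\medskip
$\bullet$ Step 3: global existence under \eqref{eq:small}.
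\smallskip

The constants in this step are absolute. We equip $L^{3,\infty}$ with a norm and set
$m(t)=\sup_{t'\leq t}\|v(t')\|_{L^{3,\infty}}$. This function is continuous, since $v$ is
continuous in $L^3$. By \eqref{eq:Young} and \eqref{eq:weakYoung}, the functions
$h_\tau=K_\tau*f(t-\tau)$ satisfy the hypothesis of Lemma \ref{lem:split}(1) with
$M=C(\|\theta_0\|_1+m(t)^2)$. Thus $m(t)\leq Cc_*+Cm(t)^2$, with $m(0)\leq Cc_*$. If $c_*$ is
small, continuity gives $m(t)\leq2Cc_*$ for all $t<T^*$.

Fix $t_0\in(0,T^*)$. For $t_0<t<T^*$, the quantity $S=\sup_{t_0\leq t'\leq t}\|v(t')\|_\infty$ is
finite by \eqref{eq:interior}. We write Duhamel's formula from the time $t_0$, and bound the
nonlinear term by the better of \eqref{eq:Young} and \eqref{eq:weakYoung}:
\[
 S\leq\|v(t_0)\|_\infty+C\sqrt t\,\|\theta_0\|_3
 +C\int_0^\infty\min\big\{S^2\tau^{-1/2},\,m(t)^2\tau^{-3/2}\big\}\dd\tau.
\]
The integral equals $4m(t)S$, so the last term is absorbed when $c_*$ is small. If $T^*$ were
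finite, $\|v\|_\infty$ would therefore be bounded on $[t_0,T^*)$, and so would
$\|v\|_{12}\lesssim\|v\|_{L^{3,\infty}}^{1/4}\|v\|_\infty^{3/4}$. By the second bound in
\eqref{eq:lin}, Proposition \ref{prop:local} would then extend the solution beyond $T^*$.
Hence $T^*=\infty$. \qed

\section{Propagation of the $C^{1,\gamma}$ and $W^{2,\infty}$ regularity}\label{sec:low}

From now on $T<T^*$ is fixed and $0<t\leq T$. Constants may depend on $T$, on the exponents and on
the solution, but not on $t$ or $t'$.

\subsection{The $C^{1,\gamma}$ regularity of the front}
Under the assumptions of part (1), $\theta$ is bounded and $v_0\in W^{1,3}\subset L^{12}$. By
\eqref{eq:lin} we have $\delta(t)\lesssim t^{3/8}$. Then \eqref{eq:Kato} and \eqref{eq:interior} give
\begin{equation}\label{eq:first}
 \|v(t)\|_\infty\lesssim t^{-1/8},\qquad\|\nabla v(t)\|_\infty\lesssim t^{-5/8},\qquad
 \|f(t)\|_\infty\lesssim t^{-3/4}.
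\end{equation}
We insert the last bound in \eqref{eq:Duh}. By \eqref{eq:Young} and interpolation, for
$0\leq\alpha<1$,
\begin{equation}\label{eq:Calpha}
 \|\nabla v(t)\|_{C^\alpha}\lesssim t^{-\frac{1+\alpha}2}\|\nabla v_0\|_3
 +\int_0^t\tau^{-\frac{1+\alpha}2}(t')^{-3/4}\dd t'\lesssim t^{-\frac{1+\alpha}2}.
\end{equation}
In particular $v\in L^1_T(C^1)$. So \eqref{eq:flow} defines volume-preserving $C^1$ diffeomorphisms
with $\psi_t^{\pm1}$ uniformly Lipschitz, and the only bounded solution of the transport equation is
$\theta(t)=\theta_0\circ\psi_t^{-1}$. This is \eqref{eq:theta}, and we use this representative of
$\theta$ below. Finally, Lemma \ref{lem:ode} applies to
\begin{equation}\label{eq:Dpsi}
 \partial_t\nabla\psi_t=(\nabla v(t)\circ\psi_t)\nabla\psi_t.
\end{equation}
It shows that $\nabla\psi_t$, and hence also $\nabla(\psi_t^{-1})$, is bounded in $C^\alpha$ for
every $\alpha<1$. Part (1) follows. \qed

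\subsection{The $W^{2,\infty}$ regularity of the front}
Now $v_0\in W^{1,p}\subset L^\infty$. By \eqref{eq:vtheta} and \eqref{eq:first},
\begin{equation}\label{eq:bounded}
 \|v(t)\|_\infty\lesssim1+\int_0^t\tau^{-1/2}(t')^{-1/4}\dd t'\lesssim1.
\end{equation}
Thus $v$ is bounded in $L^2\cap L^\infty\subset L^p$, and \eqref{eq:Calpha} gives
$\|f(t)\|_p\lesssim t^{-1/2}$. Consequently
\[
 \|\nabla v(t)\|_p\lesssim\|\nabla v_0\|_p+\int_0^t\tau^{-1/2}(t')^{-1/2}\dd t'\lesssim1,
\]
that is, $v\in L^\infty_T(W^{1,p})$.

We turn to the second derivatives. First, $\|\nabla^2v^L(t)\|_\infty\lesssim t^{-\frac{p+3}{2p}}$.
Next, \eqref{eq:Calpha} and \eqref{eq:bounded} give $\|v(t)\|_{C^{1/2}}\lesssim t^{-1/4}$, and so
\[
 \|v\cdot\nabla v\|_{C^{1/2}}\lesssim\|v\|_\infty\|\nabla v\|_{C^{1/2}}
 +\|v\|_{C^{1/2}}\|\nabla v\|_\infty\lesssim t^{-3/4}.
\]
The kernel $\nabla^2K_\tau$ has mean zero, and $\int|\nabla^2K_\tau||x|^{1/2}\dd x\lesssim\tau^{-3/4}$.
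Therefore
\[
 \|\nabla^2v^N(t)\|_\infty\lesssim\int_0^t\tau^{-3/4}(t')^{-3/4}\dd t'\lesssim t^{-1/2}.
\]
The shape of the front matters only for the remaining term.

\begin{lemma}\label{lem:flat}
Under the assumptions of part (2), $\|\nabla^2v^\theta(t)\|_\infty\lesssim1$.
\end{lemma}

\begin{proof}
Let $\mu=\min\{\mu_1,\mu_2\}$, and extend $\theta_1^*$ and $\theta_2^*$ to elements of $C^\mu(\R^3)$.
A partition of unity provides $\phi_0\in C^{1+\mu}(\R^3)$ such that $D_0=\{\phi_0>0\}$ and
$\inf(|\phi_0|+|\nabla\phi_0|)>0$. Put $\phi(t)=\phi_0\circ\psi_t^{-1}$ and
$\theta_i(t)=\theta_i^*\circ\psi_t^{-1}$. By the previous subsection, $\phi(t)$ is bounded in
$C^{1+\mu}$, and $|\phi|+|\nabla\phi|\geq c>0$. By \eqref{eq:bounded}, $\psi_t^{-1}(y)$ is
Lipschitz in $(t,y)$.

Fix $(t,x)$, and define a flat stationary front $\Theta$ by
\[
 \ell(y)=\phi(t,x)+\nabla\phi(t,x)\cdot(y-x),\qquad
 \Theta=\theta_1(t,x)\one_{\{\ell>0\}}+\theta_2(t,x)\one_{\{\ell\leq0\}}.
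\]
It suffices to bound, uniformly in $(t,x)$ and $0<\varepsilon<t$, the two quantities
\[
 I_1=\int_\varepsilon^t\partial_i\partial_jK_\tau*(\Theta e_3)(x)\dd\tau,\qquad
 I_2=\int_\varepsilon^t\partial_i\partial_jK_\tau*\big((\theta(t-\tau)-\Theta)e_3\big)(x)\dd\tau.
\]
Indeed, as a function of $x$, their sum tends to $\partial_i\partial_jv^\theta(t)$ in the sense of
distributions when $\varepsilon\to0$.

The function $\Theta(y)$ depends only on $n\cdot y$, for some unit vector $n$. Its convolution with
an integrable kernel is thus determined by the integrals of the kernel over the planes orthogonal
to $n$, that is, by the Fourier transform of the kernel on the line $\R n$. On this line the symbol
of $\PP$ is the constant matrix $\Id-n\otimes n$, and the symbol of $\partial_i\partial_j$ is that of
$n_in_j\Delta$. Hence
\[
 I_1=n_in_j(e_3-n_3n)\int_\varepsilon^t\Delta e^{\tau\Delta}\Theta(x)\dd\tau
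 =n_in_j(e_3-n_3n)\big(e^{t\Delta}\Theta-e^{\varepsilon\Delta}\Theta\big)(x),
\]
and $|I_1|\leq2\|\Theta\|_\infty\lesssim1$.

For $I_2$, let $Q_R=\{(\tau,y):0<\tau<t,\ |x-y|+\sqrt\tau\leq R\}$ with $R\leq1$. On $Q_R$,
\[
 |\phi(t-\tau,y)-\ell(y)|\leq C_1R^{1+\mu},\qquad|\theta_i(t-\tau,y)-\theta_i(t,x)|\leq C_1R^\mu.
\]
So $|\theta(t-\tau,y)-\Theta(y)|\leq C_1R^\mu$ on $Q_R$, unless $y$ belongs to
\[
 \Sigma=\{y:|y-x|\leq R,\ |\ell(y)|\leq C_1R^{1+\mu}\}.
\]
Let $R\leq R_0$, where $R_0$ is a small constant. If $\Sigma$ is not empty, then
$|\phi(t,x)|\leq CR\leq c/2$, and so $|\nabla\ell|\geq c/2$. Thus $\Sigma$ lies in a slab of
thickness $CR^{1+\mu}$, and $|\Sigma|\lesssim R^{3+\mu}$. It follows that
\[
 \iint_{Q_R}|\theta(t-\tau,y)-\Theta(y)|\dd y\dd\tau\lesssim R^{5+\mu}.
\]
By \eqref{eq:K}, the shell $Q_R\setminus Q_{R/2}$ contributes $O(R^\mu)$ to $I_2$, and these bounds
are summable over $R=2^{-m}R_0$, $m\geq0$. The complement of $Q_{R_0}$ contributes at most
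$CT\int_{\R^3}(|y|+R_0)^{-5}\dd y\lesssim1$.
\end{proof}

Adding the three bounds, we obtain $\|\nabla^2v(t)\|_\infty\lesssim t^{-\frac{p+3}{2p}}$. Hence
$v\in L^r_T(W^{2,\infty})$ for $1\leq r<\frac{2p}{p+3}$. Lemma \ref{lem:ode}, applied to
\eqref{eq:Dpsi}, now bounds $\nabla\psi_t$ in $W^{1,\infty}$. This proves part (2). \qed

\section{Propagation of the $C^{k,\gamma}$ regularity for $k\geq2$}\label{sec:Ck}

We now work under the assumptions of part (3). Note that $v_0\in W^{k,p}\subset C^{k-1}(\R^3)$. We
extend $\theta_1^*$ and $\theta_2^*$ to elements of $C^{k-2+\gamma}(\R^3)$, and we set
$\kappa=\frac{1+\gamma}2<1$.

\subsection{H\"older norms along moving discs}
Since $\partial D_0$ is compact, it is enough to work near one of its points $x_0$. Choose a rigid
motion $\mathcal R$, a function $g_0\in C^{k+\gamma}(\R^2)$ and $r_0>0$ such that the map
\[
 \chi(a)=\mathcal R\big(a_1,a_2,a_3+g_0(a_1,a_2)\big)
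\]
sends $0$ to $x_0$, and such that, for $|a|<2r_0$, one has $\chi(a)\in D_0$ if and only if $a_3<0$.
The map $\chi$ is a volume-preserving bi-Lipschitz diffeomorphism of $\R^3$, and
$\nabla\chi\in C^{k-1+\gamma}$.

Fix $\eta\in C_c^\infty(\{|a|<r_0\})$ with $0\leq\eta\leq r_0$, $\eta(0)>0$ and
$|\nabla\eta|\leq\frac12$. Let $U$ be the unit disc of the plane $\R^2\times\{0\}$. For $a\in\R^3$
and $\lambda\in U$, set
\[
 Y_t(a,\lambda)=(\psi_t\circ\chi)\big(a+\eta(a)\lambda\big).
\]
For fixed $\lambda$, the map $Y_t(\cdot,\lambda)$ is a diffeomorphism of $\R^3$ with Jacobian
$1+\lambda\cdot\nabla\eta(a)$, and it is bi-Lipschitz uniformly in $t$ and $\lambda$. For fixed $a$,
the map $Y_t(a,\cdot)$ describes a disc carried by the fluid, which reduces to a point if
$\eta(a)=0$. Moreover $Y_0(0,\cdot)$ is a chart of $\partial D_0$ around $x_0$. Our goal is therefore
\begin{equation}\label{eq:goal}
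 \|Y_t(0,\cdot)\|_{C^{k+\gamma}(U)}\lesssim1.
\end{equation}

For a function $g$ on $\R^3$ and $\sigma\geq0$, define
\[
 |g|_{\sigma,t}=\sup_{a\in\R^3}\big\|g(Y_t(a,\cdot))\big\|_{C^\sigma(U)}.
\]
These norms dominate $\|g\|_\infty$, and they inherit the algebra and interpolation properties of
$C^\sigma(U)$. The temperature satisfies
\begin{equation}\label{eq:thetanorm}
 |\theta(t)|_{k-2+\gamma,t}=|\theta_0|_{k-2+\gamma,0}<\infty.
\end{equation}
Indeed, $\theta(t,Y_t(a,\lambda))=\theta_0(\chi(a+\eta(a)\lambda))$, which is constant in $\lambda$
if $\eta(a)=0$. Otherwise $a+\eta(a)\lambda$ stays in the ball of radius $2r_0$ and has third
coordinate $a_3$. We may then replace $\theta_0$ by one and the same $\theta_i^*$ for all
$\lambda\in U$.

The discs are one derivative smoother than $\nabla v$ is along them.

\begin{lemma}\label{lem:discs}
Let $0\leq\sigma\leq k-1+\gamma$, and suppose that $|\nabla v(t)|_{\sigma,t}\lesssim t^{-\kappa}$.
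Then, uniformly in $a$ and $t$,
\begin{equation}\label{eq:Y}
 \|\nabla_\lambda Y_t(a,\cdot)\|_{C^\sigma(U)}+\|\nabla_aY_t(a,\cdot)\|_{C^\sigma(U)}\lesssim1.
\end{equation}
Moreover,
\begin{alignat}{2}
 |g|_{\beta+1,t}&\lesssim\|g\|_\infty+|\nabla g|_{\beta,t}
   &\qquad&\text{for }0\leq\beta\leq\sigma\text{ and }g\in C^1(\R^3),\label{eq:chain}\\
 |g|_{\beta,t}&\lesssim\|g\|_{C^\beta(\R^3)}&&\text{for }0\leq\beta\leq\sigma+1.\label{eq:restrict}
\end{alignat}
\end{lemma}

\begin{proof}
The matrix $A_t(a,\lambda)=\big(\nabla(\psi_t\circ\chi)\big)(a+\eta(a)\lambda)$ solves
$\partial_tA_t=\nabla v(t,Y_t)A_t$, and $A_0(a,\cdot)$ is bounded in $C^{k-1+\gamma}(U)$. By Lemma
\ref{lem:ode}, $A_t(a,\cdot)$ is bounded in $C^\sigma(U)$. This gives \eqref{eq:Y}, because
\[
 \partial_{\lambda_i}Y_t=\eta(a)A_te_i,\qquad
 \partial_{a_i}Y_t=A_t\big(e_i+\partial_i\eta(a)\lambda\big).
\]
The chain rule then gives \eqref{eq:chain}. For $\beta<1$, \eqref{eq:restrict} holds because $Y_t$
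is Lipschitz in $\lambda$. The other values of $\beta$ follow by induction from \eqref{eq:chain}.
\end{proof}

\subsection{The smoothing estimate}
The induction will bear on the property
\begin{equation}\tag{$H_\sigma$}
 |v(t)|_{\sigma,t}\lesssim1\quad\text{and}\quad|\nabla v(t)|_{\sigma,t}\lesssim t^{-\kappa}
 \qquad\text{for }0<t\leq T.
\end{equation}
By \eqref{eq:Calpha} and \eqref{eq:bounded}, $(H_0)$ holds. The next lemma is the core of the proof.

\begin{lemma}\label{lem:key}
Assume $(H_\sigma)$ for some $\sigma\in[0,k-1]$. Let $j\geq1$, $0\leq\alpha\leq\sigma$ and
$\alpha\leq\beta\leq\sigma+1$. Then, for $0\leq t'<t\leq T$, $\tau=t-t'$ and every bounded Borel
function $g$,
\begin{equation}\label{eq:key}
 |\nabla^jK_\tau*g|_{\beta,t}\lesssim\tau^{-\frac{j+\beta-\alpha}2}\,|g|_{\alpha,t'}.
\end{equation}
\end{lemma}

\begin{proof}
We begin with $\beta=\alpha$. We evaluate the convolution at $Y_t(a,\lambda)$ and substitute
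$y=Y_{t'}(b,\lambda)$, \emph{with the same} $\lambda$:
\begin{equation}\label{eq:change}
 (\nabla^jK_\tau*g)(Y_t(a,\lambda))
 =\int_{\R^3}\nabla^jK_\tau(z(\lambda))\,g(Y_{t'}(b,\lambda))\,\big(1+\lambda\cdot\nabla\eta(b)\big)\dd b.
\end{equation}
Here
\[
 z(\lambda)=Y_t(a,\lambda)-Y_{t'}(b,\lambda)
 =\big[Y_t(a,\lambda)-Y_t(b,\lambda)\big]+\int_{t'}^tv\big(t'',Y_{t''}(b,\lambda)\big)\dd t''.
\]
By the bound on $\nabla_aY_t$ in \eqref{eq:Y}, the bracket is $O(|a-b|)$ in $C^\alpha(U)$. By
$(H_\sigma)$, the integral is $O(\tau)$ in $C^\alpha(U)$. The modulus of the bracket is also at least
$c|a-b|$, so that $|a-b|\lesssim|z(\lambda)|+\tau$. Put $\rho=|a-b|+\sqrt\tau$. Since
$\tau\lesssim\sqrt\tau$, we have shown that
\[
 \|z/\rho\|_{C^\alpha(U)}\lesssim1,\qquad
 |z(\lambda)|/\rho+\sqrt\tau/\rho\geq c_1>0\quad\text{for all }\lambda\in U.
\]
By \eqref{eq:K}, the function $F(x)=\rho^{3+j}(\nabla^jK_\tau)(\rho x)$ satisfies
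$|\nabla^mF(x)|\lesssim(|x|+\sqrt\tau/\rho)^{-3-j-m}$. Each of its derivatives is thus uniformly
bounded on the $\frac{c_1}2$-neighbourhood of the range of $z/\rho$. The composition rule (iii) gives
\[
 \|\nabla^jK_\tau(z(\cdot))\|_{C^\alpha(U)}=\rho^{-3-j}\|F(z/\rho)\|_{C^\alpha(U)}\lesssim\rho^{-3-j}.
\]
Taking the $C^\alpha(U)$ norm in \eqref{eq:change}, we find
\[
 |\nabla^jK_\tau*g|_{\alpha,t}\lesssim|g|_{\alpha,t'}\int_{\R^3}\frac{\mathrm db}{(|b|+\sqrt\tau)^{3+j}}
 \lesssim\tau^{-j/2}|g|_{\alpha,t'}.
\]

Suppose now that \eqref{eq:key} holds for some $\beta\in[\alpha,\sigma]$ and all $j\geq1$. By
\eqref{eq:chain},
\[
 |\nabla^jK_\tau*g|_{\beta+1,t}\lesssim\|\nabla^jK_\tau*g\|_\infty+|\nabla^{j+1}K_\tau*g|_{\beta,t}
 \lesssim\tau^{-\frac{j+1+\beta-\alpha}2}|g|_{\alpha,t'}.
\]
So \eqref{eq:key} holds for $\beta+1$ and, by interpolation, for all exponents in $[\beta,\beta+1]$.
Finitely many such steps cover $[\alpha,\sigma+1]$.
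\end{proof}

\subsection{The induction}
We consider in turn the pairs
\[
 (\sigma,\beta)=(0,\tfrac12),\ (\tfrac12,1),\ \dots,\ (k-\tfrac32,k-1),
 \quad\text{and finally}\quad(k-1,k-1+\gamma).
\]
For each pair we assume $(H_\sigma)$ and estimate the three terms of \eqref{eq:Duh} in the norm
$|\cdot|_{\beta,t}$.

\smallskip
\emph{The linear term.} By \eqref{eq:restrict} and the smoothing of the heat semigroup,
\[
 |\nabla v^L(t)|_{\beta,t}\lesssim\|\nabla e^{t\Delta}v_0\|_{C^{k-1+\gamma}}
 \lesssim t^{-\kappa}\|v_0\|_{C^{k-1}}.
\]
If $\beta\leq k-1$, we also have $|v^L(t)|_{\beta,t}\lesssim\|v_0\|_{C^{k-1}}$.

\smallskip
\emph{The nonlinear term.} By $(H_\sigma)$, we have $|v\otimes v(t')|_{\sigma,t'}\lesssim1$ and
$|v\cdot\nabla v(t')|_{\sigma,t'}\lesssim(t')^{-\kappa}$. We apply Lemma \ref{lem:key} with $j=1$ and
$\alpha=\sigma$. Since $\omega=\frac{1+\beta-\sigma}2<1$,
\[
 |v^N(t)|_{\beta,t}\lesssim\int_0^t\tau^{-\omega}\dd t'\lesssim1,\qquad
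 |\nabla v^N(t)|_{\beta,t}\lesssim\int_0^t\tau^{-\omega}(t')^{-\kappa}\dd t'\lesssim t^{-\kappa}.
\]

\smallskip
\emph{The temperature term.} Write $\nabla v^\theta(t)=\int_0^th_\tau\dd\tau$, with
$h_\tau=\nabla K_\tau*(\theta(t-\tau)e_3)$. Suppose first that $\beta\leq k-1$, and take
$\alpha=\min\{\sigma,k-2+\gamma\}$. Then $\beta-\alpha\leq\max\{\frac12,1-\gamma\}<1$. Lemma
\ref{lem:key} and \eqref{eq:thetanorm} give
\[
 |\nabla v^\theta(t)|_{\beta,t}\lesssim\int_0^t\tau^{-\frac{1+\beta-\alpha}2}\dd\tau\lesssim1.
\]
By \eqref{eq:chain} and \eqref{eq:vtheta}, it follows that
\[
 |v^\theta(t)|_{\beta,t}\lesssim|v^\theta(t)|_{\sigma+1,t}
 \lesssim\|v^\theta(t)\|_\infty+|\nabla v^\theta(t)|_{\sigma,t}\lesssim1.
\]
Thus $(H_\sigma)$ implies $(H_\beta)$ for every pair but the last, and $(H_{k-1})$ is proved.

For the last pair, we use Lemma \ref{lem:key} with $\sigma=k-1$ and $\alpha=k-2+\gamma$, at the two
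integers on either side of $k-1+\gamma$:
\[
 |h_\tau|_{k-1,t}\lesssim\tau^{-1+\gamma/2},\qquad|h_\tau|_{k,t}\lesssim\tau^{-3/2+\gamma/2}.
\]
Lemma \ref{lem:split}(2), applied to $h_\tau(Y_t(a,\cdot))$ for each $a$, yields
$|\nabla v^\theta(t)|_{k-1+\gamma,t}\lesssim1$.

\smallskip
Adding the three bounds for the last pair, we obtain
$|\nabla v(t)|_{k-1+\gamma,t}\lesssim t^{-\kappa}$. Lemma \ref{lem:discs} now shows that
$\nabla_\lambda Y_t(0,\cdot)$ is bounded in $C^{k-1+\gamma}(U)$. Since $v$ is bounded, so is
$Y_t(0,\cdot)$, and \eqref{eq:goal} follows. This completes the proof of Theorem \ref{thm}. \qed

\begin{remark}
Part (3) has been proved under the weaker assumption $v_0\in H^1\cap C^{k-1}(\R^3)$, since this
space is contained in $W^{1,p}$ for every $p\geq2$. The simple connectedness of $D_0$ was not used.
\end{remark}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:heat}]
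We have $\int_{\R^3}e^{-t|\xi|^2}|\xi|^{-2}\dd\xi=Ct^{-1/2}$. By the Cauchy--Schwarz inequality,
\[
 \|e^{t\Delta}g\|_\infty^2\lesssim\Big(\int e^{-t|\xi|^2}|\widehat g(\xi)|\dd\xi\Big)^2
 \lesssim t^{-1/2}\int e^{-t|\xi|^2}|\xi|^2|\widehat g(\xi)|^2\dd\xi.
\]
The integral of the right side over $t>0$ equals $\sqrt\pi\int|\xi|\,|\widehat g(\xi)|^2\dd\xi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:split}]
Set $h_\tau=0$ for $\tau>t$.

(1) Given $L>0$, let $R=(4M/L)^2$. Then $\|\int_R^\infty h_\tau\dd\tau\|_\infty\leq L/2$ and
$\|\int_0^Rh_\tau\dd\tau\|_2\leq4MR^{1/4}$. Chebyshev's inequality gives
\[
 |\{|h|>L\}|\leq64M^2R^{1/2}L^{-2}=256M^3L^{-3}.
\]

(2) The first hypothesis bounds $\|h\|_{C^m}$. For two points $x,x'\in\OO$ at distance $d$,
\[
 |\nabla^mh(x)-\nabla^mh(x')|\lesssim M\int_0^{d^2}\tau^{-1+\gamma/2}\dd\tau
 +Md\int_{d^2}^\infty\tau^{-3/2+\gamma/2}\dd\tau\lesssim Md^\gamma.\qedhere
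\]
\end{proof}

\end{document}
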